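\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem*{Rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\Spt}{\widetilde{\operatorname{Sp}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sn}{\operatorname{sn}}
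\newcommand{\G}{\mathcal G}
\renewcommand{\SS}{\mathcal S}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\Ok}{\mathcal O}
\newcommand{\one}{\mathbf 1}

\title[Integral Hecke algebra correspondences]{Integral Hecke algebra correspondences\\ for the metaplectic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gan--Savin and Takeda--Wood identified the complex Bernstein components of the two Weil representations of a $p$-adic metaplectic group with those of the trivial representations of two odd orthogonal groups. We prove this equivalence with coefficients in any $\overline\Z[1/2p]$-algebra, for every $p$. In particular it holds modulo every prime $\ell\nmid 2p$, banal or not. We show that it fails modulo $2$. The equivalence is a theta lift with respect to a second additive character.
\end{abstract}

\maketitle

\section*{Introduction}

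Let $k$ be a nonarchimedean local field whose characteristic is not $2$, and let $p$ be its residual characteristic. Let $\Spt(W)$ be the metaplectic group of a symplectic space $W$ of dimension $2n\ge2$, and let $\omega_\psi^+$ and $\omega_\psi^-$ be its even and odd Weil representations. Let $V^+$ and $V^-$ be the split and non-split quadratic spaces of dimension $2n+1$ and trivial discriminant.

The Weil representations are defined over $\Lambda=\overline\Z[1/2p]$. For a commutative $\Lambda$-algebra $R$ and a sign $\epsilon$, let $\G^\epsilon_{\psi,R}$ be the block of $\omega_\psi^\epsilon$ in the category of smooth genuine $R$-representations of $\Spt(W)$. By this we mean the intersection of all direct factors containing $\omega_\psi^\epsilon$. Let $\SS^\epsilon_{0,R}$ be the block of the trivial representation of $\SO(V^\epsilon)$.

For $R=\C$ these two categories are equivalent, by Gan and Savin \cite{GS2} for odd $p$ and by Takeda and Wood \cite{TW} in general. Both papers compare presentations of two affine Hecke algebras. Chen and Li \cite{CL1,CL2} showed that the equivalence respects parabolic induction and found its effect on enhanced Langlands parameters; they remark that it has no apparent link with the theta correspondence. Heiermann and Wu \cite{HW} obtained equivalences for all Bernstein components. Mesland and \c{S}eng\"un \cite{MS} interpreted the equal rank theta correspondence as a Morita equivalence of reduced $C^*$-algebras. All of this concerns complex representations. With coefficients of characteristic $\ell$, Howe duality was proved by Trias \cite{Tr2} for large $\ell$ and by Droschl \cite{Dr} for strongly banal $\ell$.

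The purpose of this paper is to remove the restriction on the coefficients. Choose $c\in k^\times$ such that the quadratic character $\chi_c$ is ramified. Let $\Omega^\epsilon_{\psi_c}$ be the Weil representation of $\Spt(W)\times\SO(V^\epsilon)$ for the character $\psi_c(t)=\psi(ct)$, and let $\sn$ be the spinor norm. Our main result, Theorem \ref{T:main}, is that \emph{for every $p$ and every commutative $\Lambda$-algebra $R$, the functor
\[
\Theta(\sigma)=\big(\Omega^\epsilon_{\psi_c}\otimes\sigma\otimes(\chi_c\circ\sn)\big)_{\SO(V^\epsilon)}
\]
is an equivalence from $\SS^\epsilon_{0,R}$ to $\G^\epsilon_{\psi,R}$ which takes the trivial representation to $\omega_\psi^\epsilon$.} For $R=\C$ we prove that $\Theta$ is the equivalence of \cite{TW}. Neither inverted prime can be restored. There is no Weil representation in characteristic $p$, and for odd $p$ the two blocks with $\epsilon=-$ are inequivalent in characteristic $2$.

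At a non-banal prime these blocks can contain cuspidal representations which the types of \cite{TW} do not detect, so we work with the full Hecke algebras of the two groups. The key point is that, on a block which does not meet the Weil representations of smaller dual pairs, the matrix coefficients of the equal rank Weil representation span the \emph{integral} Hecke algebra. We deduce this from a version, for arbitrary coefficient fields, of the theory of low rank representations of Howe \cite{Ho} and Li \cite{Li}. The paper is arranged as follows.

\begin{itemize}
\item[\S1.] We fix notation and recall the facts that we use about the Weil representation.
\item[\S2.] We show that the Weil representation is a Morita equivalence between blocks of the kind just described.
\item[\S3.] We show that, after the twist by $\chi_c$, this applies to $\G^\epsilon_{\psi,R}$ and $\SS^\epsilon_{0,R}$. We then compare with \cite{TW} and treat characteristic $2$. Finally, for $k$ of characteristic $0$ and $p$ odd, we extend the equivalence to all $\ell$-blocks except those whose parameters contain both quadratic characters of the prime-to-$\ell$ inertia group. We do not settle the case of those remaining blocks.
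\end{itemize}

\section{Preliminaries}

Let $\Ok$ be the ring of integers of $k$, $\varpi$ a uniformizer, and $\F_q$ the residue field. The non-trivial additive character $\psi$ is arbitrary. We write $\chi_c=(c,\cdot\,)$ for the Hilbert symbol, and we count the trivial character as quadratic. If $\chi$ is quadratic and $\sigma$ is a representation of a special orthogonal group, then $\sigma\chi$ means $\sigma\otimes(\chi\circ\sn)$. The rank of a metaplectic or orthogonal group is its absolute rank. We put $G=\Spt(W)$ and $H=\SO(V^\epsilon)$.

The ring $\Lambda\subset\C$ is a B\'ezout domain. The letter $A$ denotes a ring with $\Lambda\subseteq A\subseteq\C$. All representations are smooth, and those of metaplectic groups are genuine unless they are Weil representations attached to even-dimensional quadratic spaces.

\subsection{Hecke algebras}

For $L=G$ or $H$, give some open pro-$p$ subgroup volume $1$. Let $\HH_R(L)$ be the algebra of locally constant, compactly supported functions $L\to R$, genuine if $L=G$. Representations over $R$ are the nondegenerate $\HH_R(L)$-modules.

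An \emph{idempotent of $L$ over $A$} will mean an idempotent in the center of the category of $A$-representations. It amounts to a decomposition of $\HH_A(L)$ into two two-sided ideals, or to a set of complex Bernstein components whose projector preserves $\HH_A(L)$. It acts on representations over every $A$-algebra. It kills a torsion-free $A$-representation if and only if it kills its complexification. Irreducible complex representations of $H$ are self-dual \cite[Ch.~4]{MVW}, so idempotents of $H$ are invariant under $h\mapsto h^{-1}$.

\subsection{The Weil representation}

Let $\GG$ be a metaplectic group (the symplectic case) or a split even special orthogonal group (the orthogonal case). Let $X$ be a Lagrangian and $P$ its stabilizer, with unipotent radical $U$. The characters $\psi_\beta$ of $U$ are indexed by the symmetric, respectively alternating, forms $\beta$ on $X$.

Let $E$ be a quadratic, respectively symplectic, space. The Weil representation $\Omega_E$ of $\GG\times\Isom(E)$ is realized on the Schwartz space $S(\Hom(X,E))$. The group $\Isom(E)$ acts linearly, Weyl elements act by partial Fourier transforms, and
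\[
(u\phi)(v)=\psi_{\mu(v)}(u)\,\phi(v),\qquad (a\phi)(v)=\xi_E(a)\,|\det a|^{\dim E/2}\phi(va)
\]
for $u\in U$ and $a$ in the Levi factor. Here $\mu(v)$ is the pull-back under $v$ of the form on $E$. In the orthogonal case $\xi_E=1$. In the symplectic case with $\dim E$ odd, $\xi_E=\chi_\psi\cdot(\chi_E\circ\det)$, where $\chi_E$ is the discriminant character and $\chi_\psi$ is the genuine character occurring for $E=\la1\ra$.

These formulas have coefficients in $\overline\Z[1/p]$, as do the partial Fourier transforms between different models. Thus $\Omega_E$ is defined over every $\Lambda$-algebra; see also \cite{Tr1}. For a pair $\Spt(W')\times\Or(V')$ we write $\Omega_{W',V'}$. As a representation of $\Or(V')$ it is $S(V'^m)$, where $\dim W'=2m$. We put
\[
\Omega^\epsilon=\Omega_{W,V^\epsilon},\qquad \Omega=\Omega^+\oplus\Omega^-.
\]
Let $\Omega^\vee$ be the same representation for $\psi^{-1}$. Integration gives an invariant bilinear pairing $\la\,,\ra$ between $\Omega$ and $\Omega^\vee$. An idempotent of $H=\SO(V^\epsilon)$ is understood to act by zero on $\Omega^{-\epsilon}$.

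\subsection{Doubling}\label{S:double}

Let $L=G$ or $H$. Let $\GG\supset L\times1$ be the group of the doubled space, which is $W$, respectively $V^\epsilon$, plus a copy with the form negated. Let $X$ be the diagonal, so $\dim X=2n$, respectively $2n+1$. Let $I$ be the $A$-representation of $\GG$ obtained by normalized induction from the character $\chi_\psi$, respectively $\one$, of $P$.

A partial Fourier transform identifies $\Omega^\epsilon\otimes\Omega^{\epsilon\vee}$ with $\Omega_E$, where $E=V^\epsilon$ if $L=G$ and $E=W$ if $L=H$. It commutes with the diagonal action of $\Isom(E)$, is unitary up to a scalar over $\C$, and turns the pairing into evaluation at $0$. The formula $\Phi_\phi(g)=(g\phi)(0)$ defines a $\GG$-map $\Omega_E\to I$, and
\[
\Phi_{x\otimes y}(g,1)=\la gx,y\ra\qquad(g\in L).
\]
Let $I'\subseteq I$ be the image of this map if $L=H$, and the sum of the images for $E=V^+$ and $E=V^-$ if $L=G$.

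We use two standard consequences of the orbit decomposition of $P\backslash\GG$; see \cite{KR,GT}. In both, a factor $\chi_\psi$ is understood in the symplectic case.
\begin{itemize}
\item[(D1)] The orbit of the base point under $L\times1$ is open and dense. Restriction to $L\times1$ identifies the space $I^\circ$ of sections supported there with $\HH_A(L)$. The $L$-module $I/I^\circ$ has a finite filtration by representations induced from Levi subgroups $\GL_t\times L_0$, $t\ge1$, with $\GL_t$ acting by an unramified character.
\item[(D2)] The Jacquet module of $I$ along the stabilizer of an isotropic line has a two-step filtration, and $\GL_1$ acts on each step by an unramified character.
\end{itemize}

\subsection{The complex theta correspondence}

In this subsection the coefficients are complex. We write $\tau\rtimes\sigma$ for normalized induction from a Levi subgroup $\GL_j\times L_0$. On a metaplectic group $\tau$ is first multiplied by $\chi_\psi$, and we write $\rtimes_\psi$ if necessary. Bernstein components are written $[\rho_1,\dots,\rho_t;\sigma]$ with $\rho_i$ and $\sigma$ cuspidal. We have
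\[
\tau\rtimes_{\psi_c}\pi=\tau\chi_c\rtimes_\psi\pi,\qquad(\tau\rtimes\sigma)\chi=\tau\chi\rtimes\sigma\chi.
\]
Scaling a quadratic space by $c$ amounts to replacing $\psi$ by $\psi_c$, so it is enough to state the following facts for trivial discriminant.

Let $(L,L')$ be a pair $(\Spt(W'),\Or(V'))$, in either order, with $V'$ of odd dimension and trivial discriminant. The first two facts are due to Kudla \cite{Ku}; see \cite[Ch.~3, IV]{MVW}. The third is due to Silberger \cite{Si}.
\begin{itemize}
\item[(K1)] The normalized Jacquet module of the Weil representation for the Levi subgroup $\GL_j\times L_0$ of $L$ is filtered by the parabolically induced representations
\[
\Ind^{\GL_j\times L_0\times L'}_{(\GL_{j-a}\times\GL_a)\times L_0\times(\GL_a\times L'_a)}\big(|\det|^{s_a}\otimes S(\GL_a)\otimes\Omega_{L_0,L'_a}\big).
\]
Here $0\le a\le j$, $a$ is at most the split rank of $L'$, $s_a$ is real, and $S(\GL_a)$ is the regular bimodule.
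\item[(K2)] Let $\sigma$ be an irreducible cuspidal representation of $L$. Its nonzero big theta lifts to the tower of $L'$ are irreducible. The first is cuspidal, and the later ones have cuspidal support consisting of the first together with unramified characters. If the first occurs in rank $\operatorname{rank}L-d$, where $d\in\Z$, then $|\cdot|^{d+1/2}\rtimes\sigma$ is reducible. (Lifting back to rank $\operatorname{rank}L+1$ gives a representation with Jacquet module $|\cdot|^{-d-1/2}\otimes\sigma$.)
\item[(S)] If $\sigma$ is an irreducible cuspidal representation of $\SO(V')$ and $\chi$ is quadratic, then $\chi|\cdot|^s\rtimes\sigma$ is reducible for at most one real $s\ge0$.
\end{itemize}

Let $T(\sigma)=(\Omega_{W',V'}\otimes\sigma)_{L}$, where $L=\Or(V')$ or $\SO(V')$. Let $\tau$ be a representation of $\GL_j$ whose Bernstein components involve no unramified character of $\GL_1$, and let $2j\le\dim W'$. Only the term $a=j$ of (K1) pairs with $\tau$. Frobenius reciprocity therefore gives an isomorphism, natural in $\tau$,
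\begin{equation}\label{E:ind}
T(\tau\rtimes\sigma)\cong\tau\rtimes T(\sigma),
\end{equation}
where $T$ on the right refers to the pair with both ranks lowered by $j$.

\section{Morita equivalences of Hecke algebras}

In this section we single out a class of idempotents on which $\Omega$ is an invertible bimodule over $A$.

\subsection{Representations of small rank}

Let $C$ be a field which is a $\Lambda$-algebra. A $C$-representation $\Pi$ of $U$ is the space of compactly supported sections of a sheaf on the set of forms $\beta$. Its stalks are the $(U,\psi_\beta)$-coinvariants $\Pi_\beta$. The following lemma adapts the method of \cite{Ho,Li} from unitary to smooth representations.

\begin{Lem}\label{L:rank}
Let $\Pi$ be an irreducible $C$-representation of $\GG$. Let $\beta$ have the largest rank $r$ among the forms with $\Pi_\beta\ne0$, and put $E=X/\rad\beta$.
\begin{enumerate}
\item In the symplectic case, suppose that $r\le\dim X-1$. Then $r$ is odd, and $\Pi$ is a subquotient of a sum of copies of $\Omega_E$.
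\item In the orthogonal case, suppose that $r\le\dim X-3$. Then $\Pi$ is a subquotient of a sum of copies of $\Omega_E\chi$ for a quadratic character $\chi$.
\end{enumerate}
Moreover, the Jacquet module of $\Pi$ along the stabilizer of an isotropic line has a nonzero quotient on which $\Ok^\times\subset\GL_1$ acts by $\chi_\psi\chi_E$, respectively by $\chi$.
\end{Lem}

\begin{proof}
Write $X=X_1\oplus X_2$ with $X_2=\rad\beta$, and identify $X_1$ with $E$. Let $P_1$ be the stabilizer of $X_1$, with Levi factor $\GL(X_1)\times\GG_2$ and unipotent radical $U_1$. Let $Z\subset U$ be $\operatorname{Sym}^2X_1$, respectively $\wedge^2X_1$. A subscript $Z$ will denote $(Z,\psi_\beta)$-coinvariants. The stabilizer of $\psi_\beta|_Z$ in $P_1$ is $S_1=(\Isom(E)\times\GG_2)U_1$, pulled back to the cover in the symplectic case. Put
\[
\omega=\big((\Omega_E)_{\Isom(E)}\big)_Z=S(\Hom(X_2,E)).
\]
This is a representation of $S_1$ whose restriction to $U_1$ is the Heisenberg representation. By the Stone--von Neumann theorem, which holds over $C$ \cite{Tr1}, we have $\Pi_Z=\omega\otimes M$ for a representation $M$ of $S_1/U_1$.

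If a form $\gamma$ on $X_2$ has $M_\gamma\ne0$, then $\Pi_{\beta|X_1\oplus\gamma}\ne0$, and so $\gamma=0$ by the choice of $r$. Thus the Siegel unipotent radical of $\GG_2$ acts trivially on $M$, and so does the normal subgroup which it generates. In the symplectic case this subgroup is $\GG_2$. Hence $\omega$ is genuine and $r$ is odd; we put $M^0=M$. In the orthogonal case it is the kernel of $\sn$, whose quotient is a finite elementary abelian $2$-group. After twisting $\Pi$ by a quadratic character, we may assume that the direct summand $M^0=M^{\GG_2}$ is nonzero.

Evaluation at $0\in\Hom(X_2,E)$ identifies $\Pi_\beta$ with $M$. The stabilizer $P_\beta$ of $\beta$ in $P$ is generated by $U$, $\Isom(E)$, $\GL(X_2)$ and $\Hom(X_1,X_2)$. The squares of the scalars in $\GL(X_2)$ act on $\Pi_\beta$ by scalars, and suitable ones contract $\Hom(X_1,X_2)$. By smoothness, $\Hom(X_1,X_2)$ acts trivially. It follows that the unipotent radical of the stabilizer of a line in $X_2$ acts trivially on $\Pi_\beta$. Since $\GL(X_2)$ acts on $M^0\subset\Pi_\beta$ by $\xi_E|\det|^{r/2}$, this proves the last assertion.

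Now put $\Pi'=(\Omega_E\otimes M^0)_{\Isom(E)}$. It is supported on forms of rank at most $r$, and $\Pi'_Z=\omega\otimes M^0$. Let $\Sigma=\Pi\oplus\Pi'$, and let $\Gamma\subset M\oplus M^0=\Sigma_\beta$ be the diagonal copy of $M^0$. Then $\omega\otimes\Gamma$ is stable under $S_1$. By the previous paragraph, which applies to $\Pi'$ as well, $\Gamma$ is stable under $P_\beta$. Define
\[
\Delta=\{x\in\Sigma:\text{the image of $gx$ in $\Sigma_\beta$ lies in $\Gamma$ for all }g\in P\cap P_1\}.
\]

The set $P_\beta(P\cap P_1)$ is dense in $P$, since it is defined by the condition that a translate of $X_2$ be complementary to $X_1$. As $g\mapsto gx$ is locally constant, we may replace $P\cap P_1$ by $P$ in the definition. So $\Delta$ is stable under $P$.

The image of $x$ in $\Sigma_Z$ is a function on $\Hom(X_2,X_1)$. Its values are the images in $\Sigma_\beta$ of the translates of $x$ by $\Hom(X_2,X_1)\subset P\cap P_1$. Since $P_1=S_1\GL(X_1)$, it follows that $x\in\Delta$ if and only if the image of $gx$ in $\Sigma_Z$ lies in $\omega\otimes\Gamma$ for all $g\in P_1$. So $\Delta$ is stable under $P_1$. The groups $P$ and $P_1$ generate $\GG$, and hence $\Delta$ is a subrepresentation.

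The subrepresentation $\Delta\cap\Pi$ has zero image in $\Pi_\beta$, so it is zero, and $\Delta$ embeds in $\Pi'$. The orbit of $\beta$ is open among the forms of rank at most $r$. The sections of $\Sigma$ supported on it form $\ind_{P_\beta}^P\Sigma_\beta$, and $\Delta$ contains $\ind_{P_\beta}^P\Gamma$. Therefore the projection $\Delta\to\Pi$ is nonzero, and $\Pi$ is a subquotient of $\Pi'$.
\end{proof}

\subsection{Primitive idempotents}

An idempotent of $H$ is called \emph{primitive} if it kills $S((V^\epsilon)^m)\chi$ for every $m<n$ and every unramified quadratic $\chi$. An idempotent of $G$ is called \emph{primitive}, or $\psi$-primitive, if it kills $\Omega_{W,V'}$ for every $V'$ of odd dimension less than $2n+1$ with $\chi_{V'}$ unramified. A Bernstein component is primitive if its projector is. An idempotent is primitive exactly when all of its components are. We return to the notation of \S\ref{S:double}.

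\begin{Lem}\label{L:span}
If $e$ is a primitive idempotent of $L$ over $A$, then $eI=eI'$.
\end{Lem}

\begin{proof}
We first show that $(I/I')_\beta=0$ for every $\beta$ of rank $2n$, which is the largest possible rank. The $U$-orbits $O_D$ on $P\backslash\GG$ are indexed by the intersection $D$ of a Lagrangian with $X$. In the orthogonal case $\dim D$ is odd. The character $\psi_\beta$ is trivial on the stabilizers in $O_D$ if and only if $D\subseteq\rad\beta$, and this forces $D=\rad\beta$. Hence $I_\beta\cong A$. If a section restricts to a compactly supported function on $O_D$, its class is its integral over $O_D$ against $\psi_\beta^{-1}$.

Choose $v_0\in\Hom(X/D,E)$ with $\mu(v_0)=\beta$, where $E$ is $W$ or a suitable $V^\pm$. Up to a unit, the restriction of $\Phi_\phi$ to $O_D$ is
\begin{equation}\label{E:cell}
u\longmapsto\int_{\Hom(X/D,E)}\psi_{\mu(v)}(u)\,\phi(v)\,dv.
\end{equation}
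This is the Fourier transform of the push-forward $\mu_*\phi$ to the space of forms on $X/D$. The map $\mu$ to this space is submersive at $v_0$. Let $\phi$ be the characteristic function of a suitable small neighborhood of $v_0$. Then $\mu_*\phi$ is a Schwartz function whose value at $\beta$ is a power of $\sqrt p$. So $\Phi_\phi$ generates $I_\beta$, as required.

Suppose that $0\ne x\in e(I/I')$. The $A[\GG]$-module generated by $x$ has a simple quotient $\Pi$, and $e\Pi\neq0$. Each element of $A$ acts on $\Pi$ by zero or bijectively, so $\Pi$ is an irreducible representation over a residue field $C$ of $A$. By the first part of the proof, Lemma \ref{L:rank} applies to $\Pi$ with $r<2n$. Since $\Pi$ is a subquotient of $I$ and $C$ does not have characteristic $2$, (D2) shows that the character $\chi_E$, respectively $\chi$, of that lemma is unramified. The restriction of $\Omega_E$ to $L\times1$ is a sum of copies of $\Omega_{W,E}$, respectively $S((V^\epsilon)^{r/2})$. As $e$ is primitive, $e\Pi=0$. This is a contradiction.
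\end{proof}

In particular, a primitive cuspidal complex representation occurs in the equal rank Weil representation, since $eI\supseteq eI^\circ\ne0$.

\begin{Lem}\label{L:crit}
A Bernstein component $[\rho_1,\dots,\rho_t;\sigma]$ of $G$ or $H$ is primitive if and only if the component of $\sigma$ is primitive and no $\rho_i$ is an unramified character of $\GL_1$.
\end{Lem}

\begin{proof}
Let $\sigma$ belong to the group $L_0$ of rank $n-j$. A representation meets the given component if and only if its Jacquet module for $\GL_j\times L_0$ meets $[\rho_1,\dots,\rho_t]\times[\sigma]$. Consider a Weil representation in which the other group has rank $m$. The term of index $a$ in (K1) meets this component if and only if at least $j-a$ of the $\rho_i$ are unramified characters and $\sigma$ occurs with the group of rank $m-a$. Unramified quadratic twists do not affect the condition on the $\rho_i$.

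If both conditions of the lemma hold, then a contributing term has $a=j$ and $m\ge n$, so the component is primitive. If $\sigma$ is not primitive, the term $a=j$ contributes for some $m<n$. If $\sigma$ is primitive, it occurs in rank $n-j$. If moreover some $\rho_i$ is an unramified character, the term $a=j-1$ contributes for $m=n-1$.
\end{proof}

\subsection{The Weil representation as a bimodule}

We regard $\Omega^\epsilon$ as an $\HH_A(G)$-$\HH_A(H)$-bimodule and $\Omega^{\epsilon\vee}$ as an $\HH_A(H)$-$\HH_A(G)$-bimodule, using inversion to obtain the right actions. For $x\in\Omega^\epsilon$ and $y\in\Omega^{\epsilon\vee}$ put
\[
[x,y]_G(g)=\la g^{-1}x,y\ra,\qquad[y,x]_H(h)=\la hx,y\ra.
\]
These pairings are balanced, and equivariant on both sides. We extend $[\,,]_G$ to $\Omega\times\Omega^\vee$ by the same formula.

\begin{Cor}\label{C:span}
Let $f$ and $e$ be primitive idempotents of $G$ and $H$ over $A$. Then the $A$-spans of these functions satisfy
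\[
[f\Omega,\Omega^\vee]_G=f\HH_A(G),\qquad[\Omega^{\epsilon\vee},e\Omega]_H=e\HH_A(H).
\]
\end{Cor}

\begin{proof}
By Lemma \ref{L:crit} and (D1), a primitive idempotent kills the torsion-free module $I/I^\circ$. By Lemma \ref{L:span}, it therefore has the same image on $I'$ as on $I^\circ$. Now restrict to $L\times1$.
\end{proof}

The next identity is known in characteristic $0$; see \cite[\S17]{GI} and \cite{MS}. We include a proof along the same lines which applies to every $k$.

\begin{Lem}\label{L:identity}
There is a constant $\kappa>0$ such that, for $x,x'\in\Omega^\epsilon$ and $y,y'\in\Omega^{\epsilon\vee}$ over $\C$,
\[
\int_G\la g^{-1}x,y\ra\la gx',y'\ra\,dg=\kappa\int_H\la hx',y\ra\la h^{-1}x,y'\ra\,dh.
\]
Both integrals converge absolutely. If $(x,y)$ and $(x',y')$ belong to opposite signs, the left side is zero.
\end{Lem}

\begin{proof}
Take $L=G$, and put $\phi=x'\otimes y'$ and $\phi'=\bar y\otimes\bar x$. We ignore positive constants. The product $\Phi_\phi\overline{\Phi_{\phi'}}$ is a density on the compact space $P\backslash\GG$. Its integral over the open $G$-orbit is the left side. By \eqref{E:cell} and the Plancherel formula for $U$, its integral over the open $U$-orbit is $\int\mu_*\phi\cdot\overline{\mu_*\phi'}\,d\beta$. Both orbits have complements of measure zero, so these integrals agree.

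A nondegenerate $\beta$ is represented by exactly one of $V^+$ and $V^-$, which proves the last assertion. Over the nondegenerate forms, $\mu$ is a torsor under the algebraic group $\SO(V^\epsilon)$. The volume forms $dv$ and $d\beta$ both transform under $\GL(X)$ by $\det^{2n+1}$, and $\GL(X)$ is geometrically transitive on the base. So the measure on the fibers is a fixed multiple of $dh$. The integral is thus
\[
\int_{\Hom(X,V^\epsilon)}\int_H\phi(hv)\,\overline{\phi'(v)}\,dh\,dv.
\]
It converges absolutely, since the same computation applies to the Schwartz functions $|\phi|$ and $|\phi'|$. Exchanging the integrals gives the right side.
\end{proof}

\begin{Thm}\label{T:morita}
Let $f$ and $e$ be primitive idempotents of $G$ and $H$ over $A$. There are idempotents $f_1\le f$ and $e_1\le e$ over $A$ such that
\[
f_1\Omega=e_1\Omega=ef\Omega.
\]
For every commutative $A$-algebra $R$, this bimodule induces a Morita equivalence between $f_1\HH_R(G)$ and $e_1\HH_R(H)$. That is, $\sigma\mapsto(\Omega^\epsilon\otimes\sigma)_H$ is an equivalence from the $R$-representations fixed by $e_1$ to those fixed by $f_1$.
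\end{Thm}

\begin{proof}
By Corollary \ref{C:span}, $f\HH_A(G)$ is the sum of the two-sided ideals
\[
J=[ef\Omega,\Omega^\vee]_G,\qquad J'=[(1-e)f\Omega,\Omega^\vee]_G.
\]
If $x\in e\Omega$, then $[x,y]_G=[x,ey]_G$, and $\la hx',ey\ra=0$ for $x'\in(1-e)\Omega^\epsilon$. So Lemma \ref{L:identity} shows that $J$ kills $(1-e)\Omega$. In the same way $J'$ kills $e\Omega$. Hence $JJ'=J'J=0$. The intersection $J\cap J'$ is then killed by $f\HH_A(G)$, so it is zero. Thus $J=f_1\HH_A(G)$ for an idempotent $f_1\le f$, and $f_1\Omega=ef\Omega$. The same argument with the groups exchanged gives $e_1$, with $e_1\HH_A(H)=[\Omega^{\epsilon\vee},ef\Omega]_H$.

Put $\Omega_1=ef\Omega$, which we may assume to be nonzero, and let $\Omega_1^\vee$ be the corresponding summand of $\Omega^\vee$. The two pairings between $\Omega_1$ and $\Omega_1^\vee$ are surjective onto $f_1\HH_A(G)$ and $e_1\HH_A(H)$. By Lemma \ref{L:identity},
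\[
[x,y]_G\,x'=\kappa\,x\,[y,x']_H,\qquad y\,[x,y']_G=\kappa\,[y,x]_H\,y'.
\]
Taking spans gives $\Omega_1=\kappa\Omega_1$ inside $\Omega_1\otimes\C$. Now $\Omega_1$ is a nonzero projective module over the domain $A$, so there are $x_i\in\Omega_1$ and $\lambda_i\in\Hom_A(\Omega_1,A)$ with $\sum\lambda_i(x_i)=1$. It follows that $\kappa^{\pm1}\in A$.

Therefore $[\,,]_G$ and $\kappa[\,,]_H$ form a Morita context over $A$ with surjective pairings. This property survives base change to $R$. The theorem follows from Morita theory for rings with local units \cite{AM}.
\end{proof}

\begin{Rmk}
The idea of using matrix coefficients as the two pairings of a Morita context is that of Mesland and \c{S}eng\"un \cite{MS}, who work with $C^*$-completions. The additional ingredient here is Corollary \ref{C:span}.
\end{Rmk}

\section{Equivalence of categories between $\G^\pm_{\psi,R}$ and $\SS^\pm_{0,R}$}

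Neither the trivial representation nor $\omega_\psi^\epsilon$ lies in a primitive component. We show that both are fixed by primitive idempotents over $\Lambda$ once the first is twisted by $\chi_c$ and $\psi$ is replaced by $\psi_c$. Here and below, $\chi_c$ is ramified.

\subsection{An idempotent of $\SO(V)$}

We begin over the residue field. For odd $q$ we regard $\sn$ as a character of order two. The following is a case of the compatibility of the finite Howe correspondence with Lusztig series; compare \cite{AMR,Pa}. The proof given here is the point count which underlies Shintani descent \cite{DM}.

\begin{Lem}\label{L:finite}
Let $q$ be odd, let $\bar V$ be a quadratic space over $\F_q$, and let $r$ be less than the rank $a$ of $\SO(\bar V)$. No constituent of $\C[\bar V^r]\otimes\sn$ lies in the Lusztig series of a semisimple element of odd order.
\end{Lem}

\begin{proof}
Use boldface for algebraic groups and spaces, and let $F$ be the Frobenius. The part of the regular character lying in a given series is a linear combination of its Deligne--Lusztig characters \cite{DL}. It therefore suffices to show that $\C[\bar V^r]$ is orthogonal to $R_{\mathbf T}(\theta)$ whenever $\theta$ is the product of $\sn$ and a character of odd order.

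Let $\mathbf B=\mathbf T\mathbf U$ be a Borel subgroup. The map $(g,v)\mapsto(g^{-1}F(g),g^{-1}v)$ identifies the quotient of $\{g:g^{-1}F(g)\in\mathbf U\}\times\bar V^r$ by $\SO(\bar V)$ with
\[
\mathbf Z=\{(u,v)\in\mathbf U\times\mathbf V^r:uF(v)=v\}.
\]
The group $\mathbf T^F$ acts on $\mathbf Z$, and we must show that such characters $\theta$ have multiplicity zero in the virtual representation $H_c^*(\mathbf Z)$. By the Lefschetz formula, it is enough to prove that
\[
\sum_{t\in\mathbf T^F}\theta(t)\,\big|\mathbf Z^{t^{-1}F^m}\big|=0
\]
whenever $\mathbf T$ splits over $\F_{q^m}$.

Let $N:\mathbf T^{F^m}\to\mathbf T^F$ be the norm, which is surjective. Write $t'\in\mathbf T^{F^m}$ as $\tau^{-1}F(\tau)$, so that $N(t')=\tau^{-1}F^m(\tau)$. The substitution $(u,v)=(\tau u'\tau^{-1},\tau v')$ identifies the fixed points of $N(t')^{-1}F^m$ with the $\F_{q^m}$-rational solutions of $u't'F(v')=v'$. So our sum is proportional to
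\[
\sum_{v\in\mathbf V^r(\F_{q^m})}\ \sum_{b\in\mathbf B(\F_{q^m}),\ bF(v)=v}\tilde\theta(b),
\]
where $\tilde\theta$ is the inflation of $\theta\circ N$. Lifting to the spin group shows that $\sn\circ N$ is the spinor norm over $\F_{q^m}$. Thus $\tilde\theta$ is this spinor norm times a character of odd order. Each inner sum is empty or runs over a coset of the stabilizer of $v$, so it remains to see that $\sn$ is non-trivial on that stabilizer.

Let $X_1\subset\dots\subset X_a$ be an isotropic flag defining $\mathbf B$, and let $Y$ be the span of the entries of $v$. As $\dim Y<a$, there is an $i$ such that $Y$ induces the zero subspace in both $X_i/X_{i-1}$ and $X_{i-1}^\perp/X_i^\perp$. Then $Y^\perp$ contains a vector of $X_i\smallsetminus X_{i-1}$ and a vector of $X_{i-1}^\perp\smallsetminus X_i^\perp$. These span a hyperbolic plane. Its special orthogonal group fixes $v$, preserves the flag, and has non-trivial spinor norm.
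\end{proof}

Now let $(V,Q)$ be a quadratic space over $k$ of odd dimension and trivial discriminant, with polar form $b$. For a vertex $\nu$ of the building of $\SO(V)$, let $K_\nu$ be the parahoric subgroup and $K_\nu^+$ its pro-$p$ radical. By \cite{BT} there are lattices $\LL_0\supseteq\LL_1\supseteq\LL_2=\varpi\LL_0$ with the following properties. We have $Q(\LL_i)\subseteq\varpi^i\Ok$ and $b(\LL_0,\LL_1)\subseteq\varpi\Ok$. For $i=0,1$, the form $\varpi^{-i}Q$ is nondegenerate on $\bar V_i=\LL_i/\LL_{i+1}$; if $p=2$, the polar form of the odd-dimensional space has a one-dimensional radical. The group $K_\nu$ consists of the elements which preserve the lattices and whose spinor norm has even valuation. Its action on $\bar V_0\oplus\bar V_1$ identifies $K_\nu/K_\nu^+$ with $\SO(\bar V_0)\times\SO(\bar V_1)$.

Let $1_\nu$ be the projector onto the $K_\nu^+$-invariants. Let $e_\nu\le1_\nu$ be the projector onto the Lusztig series of $K_\nu/K_\nu^+$ of elements of odd order; for $p=2$ we have $e_\nu=1_\nu$. By \cite{BM} these series form a union of $\ell$-blocks for each $\ell\nmid2p$, so $e_\nu$ lies in $\HH=\HH_\Lambda(\SO(V))$.

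The cuspidal depth zero types in an irreducible complex representation are associate \cite{MP}, and Harish-Chandra induction respects Lusztig series. Hence $e_\nu\HH(1_{\nu'}-e_{\nu'})$ and $(1_{\nu'}-e_{\nu'})\HH e_\nu$ kill every irreducible complex representation, and so vanish. The depth zero representations form a direct factor over $\Z[1/p]$ \cite[App.~A]{Da}. It follows, as in \cite{La}, that the representations generated by the images of the $e_\nu$ form a direct factor over $\Lambda$. Let $e_0$ be its idempotent. It fixes the trivial representation. For an idempotent $e$, we write $e\chi$ for the idempotent which fixes the twists by $\chi$ of the representations fixed by $e$.

\begin{Lem}\label{L:SO}
The idempotent $e_0\chi_c$ is primitive.
\end{Lem}

\begin{proof}
Let $\dim V=2n+1$ and $m<n$, and let $\chi$ be a ramified quadratic character. We must show that each $e_\nu$ kills $S(V^m)\chi$. This may be checked on the functions on a single orbit $K_\nu v$. Let $Y$ be the span of the entries of $v$. Any subspace $Y'\subseteq V$ induces a graded subspace $\gr Y'\subseteq\bar V_0\oplus\bar V_1$ of the same dimension.

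Suppose that $p=2$. The polar form on $\bar V_0\oplus\bar V_1$ has rank $2n$, so it does not vanish on $\gr Y^\perp$, which has dimension at least $n+2$. Hence for some $i$ there are $w,w'\in Y^\perp\cap\LL_i$ such that $b(w,w')$ has valuation $i$. After exchanging the two vectors or replacing $w$ by $w+w'$, we may assume that $Q(w)$ has valuation $i$ as well. For $t\in\varpi\Ok$, the reflections in $w$ and in $w+tw'$ preserve the lattices and agree on $\bar V_0\oplus\bar V_1$. Their product fixes $v$ and has spinor norm
\[
1+t\,\frac{b(w,w')}{Q(w)}+t^2\,\frac{Q(w')}{Q(w)},
\]
so it lies in $K_\nu^+$. By Hensel's lemma this norm takes every value in $1+\varpi\Ok$, on which $\chi$ is non-trivial. So the orbit supports no nonzero $K_\nu^+$-fixed vector.

Suppose that $p$ is odd. Lifting reflections shows that $\chi\circ\sn$ restricts to $K_\nu$ as the inflation of $\sn\otimes\sn$. We claim that every $\bar g\in K_\nu/K_\nu^+$ which fixes $\gr Y$ pointwise has a lift fixing $v$. Indeed, $\bar g-1$ maps $\gr(V/Y)$ to $(\gr Y)^\perp=\gr Y^\perp$. Lift it to a filtered map $z:V/Y\to Y^\perp$, and put $g=1+z$. Both $g$ and its adjoint $g^*$ fix $Y$ pointwise, and $g^*g$ is trivial on $\bar V_0\oplus\bar V_1$. So $g(g^*g)^{-1/2}$, defined by the binomial series, is the desired lift.

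Consequently the $K_\nu^+$-invariant functions on the orbit embed in $\C[\bar V_0^{r_0}]\otimes\C[\bar V_1^{r_1}]$, where $r_0+r_1=\dim Y<n$. The ranks of the two finite groups add up to $n$, so Lemma \ref{L:finite} applies to one of the factors.
\end{proof}

\subsection{An idempotent of $\Spt(W)$}

We obtain an idempotent of $G$ by descending one from a large orthogonal group. Its primitivity is detected by reducibility points, through the following special case of a result of Hanzer and Mui\'c \cite{HM}.

\begin{Lem}\label{L:red}
Let $\pi$ and $\sigma$ be irreducible cuspidal complex representations of $\Spt(W')$ and $\Or(V')$ which are theta lifts of each other, where $V'$ has odd dimension and trivial discriminant. Let $\chi$ be a ramified quadratic character and $s\ne0$ a real number. If $\chi|\cdot|^s\rtimes\pi$ is reducible, then so is $\chi|\cdot|^s\rtimes\sigma$.
\end{Lem}

\begin{proof}
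If $\chi|\cdot|^s\rtimes\sigma$ is irreducible, it is isomorphic to $\chi|\cdot|^{-s}\rtimes\sigma$. Since $\sigma$ is self-dual, $T(\sigma)=\pi$. So \eqref{E:ind} gives $\chi|\cdot|^s\rtimes\pi\cong\chi|\cdot|^{-s}\rtimes\pi$. By Frobenius reciprocity, an irreducible subrepresentation then accounts for both constituents of the Jacquet module. As no subquotient is cuspidal, $\chi|\cdot|^s\rtimes\pi$ is irreducible.
\end{proof}

Let $V'$ have odd dimension and trivial discriminant, and let $\mathfrak t=[\rho_1,\dots,\rho_t;\pi]$ be a Bernstein component of $G$. Suppose that the $\mathfrak t$-part of $\Omega_{W,V'}$ is nonzero. Let $\sigma$ be the first lift of $\pi$ to the tower of $V'$. Let $\mathfrak t'$ be the component of $\SO(V')$ formed by $\sigma$, by those $\rho_i$ which are not unramified characters, and by the necessary number of unramified characters. By (K1) and (K2), the part of the Jacquet module of $\Omega_{W,V'}$ belonging to $[\rho_1,\dots,\rho_t]\times[\pi]$ lies in $\mathfrak t'$ as a representation of $\SO(V')$. Taking this part is an exact and faithful functor on $\mathfrak t$. Hence
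\begin{equation}\label{E:comp}
\text{the $\mathfrak t$-part of $\Omega_{W,V'}$ lies in the component $\mathfrak t'$.}
\end{equation}

\begin{Lem}\label{L:Mp}
Suppose that $V'$ has Witt index at least $2n$. Then every component $\mathfrak t$ of $G$ meets $\Omega_{W,V'}$. Let $e'$ be an idempotent of $\SO(V')$ over $A$, and let $f$ be the projector onto those $\mathfrak t$ for which $\mathfrak t'$ is fixed by $e'$. Then $f$ is defined over $A$. If $e'\chi_c$ is primitive, then $f$ is $\psi_c$-primitive.
\end{Lem}

\begin{proof}
Splitting off $2n$ hyperbolic planes gives $\Omega_{W,V'}=S(W^{2n})\otimes\Omega_{W,V''}$. The symplectic bases form a closed free orbit in $W^{2n}$. Restriction to it shows that $\HH_A(G)$ is a quotient of the $G$-module $\Omega_{W,V'}$ over $A$. This proves the first assertion. By \eqref{E:comp}, $f$ agrees with $e'$ on $\Omega_{W,V'}\otimes\C$. So $f$ preserves $\Omega_{W,V'}$, and therefore $\HH_A(G)$.

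Now assume that $e'\chi_c$ is primitive, and let $\mathfrak t$ be fixed by $f$. By Lemma \ref{L:crit} applied to $\mathfrak t'\chi_c$, no $\rho_i\chi_c$ is an unramified character, and $\sigma\chi_c$ is primitive. By the same lemma, it remains to prove that $\pi$ is $\psi_c$-primitive.

If it is not, then by (K2) the representation $\chi|\cdot|^{d+1/2}\rtimes_\psi\pi$ is reducible for some $d\ge1$ and some quadratic $\chi$ with $\chi\chi_c$ unramified. By Lemma \ref{L:red}, so is $\chi|\cdot|^{d+1/2}\rtimes\sigma$. On the other hand $\sigma\chi$ is primitive, so one of its extensions to the orthogonal group first occurs in equal rank. By (K2), $\chi|\cdot|^{1/2}\rtimes\sigma$ is reducible. This contradicts (S).
\end{proof}

\subsection{The equivalence}

Let $\Theta$ be the functor defined in the introduction.

\begin{Thm}\label{T:main}
For every commutative $\overline\Z[1/2p]$-algebra $R$ and each sign $\epsilon$, the functor $\Theta$ is an $R$-linear equivalence of categories from $\SS^\epsilon_{0,R}$ to $\G^\epsilon_{\psi,R}$, and $\Theta(\one)\cong\omega^\epsilon_\psi$.
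\end{Thm}

\begin{proof}
Take $e=e_0\chi_c$ on $H$. Let $f$ be obtained by Lemma \ref{L:Mp} from the idempotent $e_0$ of the split group $\SO_{4n+1}$. Both are defined over $\Lambda$. By Lemmas \ref{L:SO} and \ref{L:Mp}, Theorem \ref{T:morita} applies to them with the character $\psi_c$. Thus $\Theta$ is an equivalence between the direct factors cut out by $e_1\chi_c$ and $f_1$. Such an equivalence matches the direct factors inside them, and $\Theta$ commutes with base change. So it suffices to prove that $e_1\chi_c$ fixes $\one$ and that $\Theta(\one)\cong\omega_\psi^\epsilon$ over $\Lambda$.

We first work over $\C$. Let $V_0$ be the anisotropic kernel of $V^\epsilon$ and $j$ the Witt index. Let $\pi_0=\Theta(\one_{\SO(V_0)})$, formed in rank $n-j$. If $\epsilon=+$, then $\pi_0$ is the genuine character of $\{\pm1\}$.

If $\epsilon=-$, we claim that $\pi_0$ is the odd Weil representation for $\psi$ in rank one; compare \cite{Wa}. The character $\chi_c\circ\sn$ of $\SO(V_0)$ is primitive. So $\pi_0$ is nonzero, and it is the sum of at most two irreducible cuspidal representations, which come from the two extensions to $\Or(V_0)$ and have different central characters. Let $\pi$ be one of them. In the split tower for $\psi$ it first occurs in a rank $1-d$, where $-1\le d\le1$ by Lemma \ref{L:Mp}. By (K2),
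\[
|\cdot|^{d+1/2}\rtimes_\psi\pi=\chi_c|\cdot|^{d+1/2}\rtimes_{\psi_c}\pi
\]
is reducible. By Lemma \ref{L:red} for $\psi_c$, so is $|\cdot|^{d+1/2}\rtimes\one_{\SO(V_0)}$. The trivial representation is a constituent of $|\cdot|^{3/2}\rtimes\one_{\SO(V_0)}$, so (S) gives $d=1$. Thus $\pi$ is the cuspidal constituent of $\omega_\psi$, which proves the claim.

By \eqref{E:ind}, for $\tau$ in the Iwahori-spherical component of $\GL_j$ there is a natural isomorphism
\begin{equation}\label{E:ps}
\Theta(\tau\rtimes\one)\cong\tau\rtimes_\psi\pi_0.
\end{equation}
The right side is fixed by $f$, because $\pi_0$ first occurs on $\Or_1$. Since $e_1\Omega=ef\Omega$ for the character $\psi_c$, the idempotent $e_1\chi_c$ does not kill $\tau\rtimes\one$ when $\tau\neq0$. Hence it fixes the whole Bernstein component of $\one$.

Take $\tau=|\cdot|^{1/2-n}\times\dots\times|\cdot|^{j-1/2-n}$. The unique irreducible subrepresentation of $\tau\rtimes\one$ is $\one$. Restriction of functions to the last $n-j$ variables embeds $\omega_\psi^\epsilon$ in $\tau\rtimes_\psi\pi_0$, as in \cite[\S3]{TW}. Therefore $\Theta(\one)\cong\omega_\psi^\epsilon$ over $\C$.

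Now let $\mathcal M=\Theta(\one)$ over $\Lambda$. For a small open pro-$p$ subgroup $K\subset G$, the $K$-invariants of the Morita bimodule form a finitely generated projective $\HH_\Lambda(H)$-module. So $\mathcal M^K$ is a finitely generated projective $\Lambda$-module. In particular $\mathcal M$ embeds in $\mathcal M\otimes\C=S(k^n)^\epsilon$.

Let $\mathfrak a\subset\C$ be the set of values of the elements of $\mathcal M$ at a point $y\ne0$. The action of $\GL_n$ shows that it is independent of $y$. Hence $\mathcal M$ lies in the representation $\mathcal M'$ of all $\mathfrak a$-valued functions in $S(k^n)^\epsilon$. Averaging over compact open subgroups of the Siegel unipotent radical against characters truncates functions to small neighborhoods of $\{\pm y\}$. So $\mathcal M$ contains every element of $\mathcal M'$ which vanishes at $0$. The unipotent radical thus acts trivially on $\mathcal M'/\mathcal M$, and so does $G$. This quotient is genuine and $2$ is invertible, so $\mathcal M=\mathcal M'\cong\mathfrak a\otimes_\Lambda\omega_\psi^\epsilon$. Finally, $\mathfrak a$ has rank one and is a quotient of $\mathcal M^K$ for small $K$. As $\Lambda$ is a B\'ezout domain, $\mathfrak a\cong\Lambda$.
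\end{proof}

\subsection{Comparison with the Hecke algebra isomorphism}

In this subsection $R=\C$, and $\psi$ has conductor $4\Ok$, as in \cite{TW}.

\begin{Thm}
The functor $\Theta$ is quasi-inverse to the equivalence $\G^\epsilon_{\psi,\C}\to\SS^\epsilon_{0,\C}$ of \cite{TW}.
\end{Thm}

\begin{proof}
We may assume that $j\ge1$. Let $\mathcal A=\C[t_1^{\pm1},\dots,t_j^{\pm1}]$, and let $\Sigma$ be the representation of $H$ induced from the universal unramified character $\GL_1^j\to\mathcal A^\times$ and from $\one_{\SO(V_0)}$. It is a progenerator of $\SS_{0,\C}^\epsilon$. The algebra $\mathcal E=\End(\Sigma)$ is the Iwahori--Hecke algebra, with Bernstein subalgebra $\mathcal A$.

The equivalence of \cite{TW} commutes with normalized parabolic induction, acting as the identity on the general linear factors \cite{CL1}. By \eqref{E:ps}, its composite with $\Theta$ therefore takes $\Sigma$ to itself, compatibly with $\mathcal A$. This composite is thus given by an automorphism $\alpha$ of $\mathcal E$ which fixes $\mathcal A$ pointwise. We must show that $\alpha$ is inner.

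By \cite[\S5]{Lu}, inverting the nonzero central elements turns $\mathcal E$ into the crossed product of the fraction field $\mathcal K$ of $\mathcal A$ with the group of signed permutations. For a simple reflection $s$ we have
\[
\mathcal E\cap(\mathcal K+\mathcal Ks)=\mathcal A\oplus\mathcal A\,c_s(s-1)
\]
with $c_s\in\mathcal K$. If $s=s_i$ exchanges $t_i$ and $t_{i+1}$, then $c_s$ has a pole along $t_i=t_{i+1}$. If $s=s_j$ inverts $t_j$, then $c_s$ has poles along both $t_j=1$ and $t_j=-1$. This is because the parameters at the two ends of the affine diagram are different: they are $1,q$ for $\epsilon=+$ and $q^2,q$ for $\epsilon=-$.

Since $\alpha$ fixes $\mathcal K$, we have $\alpha(s)=u_ss$ with $u_s\in\mathcal K$ and $u_s\,s(u_s)=1$. The element
\[
\alpha\big(c_s(s-1)\big)=u_s\,c_s(s-1)+c_s(u_s-1)
\]
lies in $\mathcal E$. So $u_s$ is a unit of $\mathcal A$ which equals $1$ along the poles of $c_s$. This forces $u_{s_i}=(t_i/t_{i+1})^{m_i}$ for $i<j$ and $u_{s_j}=t_j^{2m_j}$, with $m_i\in\Z$. Hence $\alpha$ is conjugation by $\prod_it_i^{m_i+\dots+m_j}$.
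\end{proof}

\begin{Rmk}
By \cite{TW}, it follows that over $\C$ the functor $\Theta$ preserves temperedness, square integrability and the Plancherel measure. So Theorem \ref{T:main} extends the equivalence of \cite{TW} itself to all $R$.
\end{Rmk}

\subsection{Characteristic two}

Let $p$ be odd, and let $R$ be an algebraically closed field of characteristic $2$. Genuine representations over $R$ are representations of $\Sp(W)$. We define $\omega_\psi^\pm$ by reduction from $\overline\Z[1/p]$, and the blocks as before.

\begin{Thm}
For every $n\ge1$, there is no $R$-linear equivalence between $\G^-_{\psi,R}$ and $\SS^-_{0,R}$.
\end{Thm}

\begin{proof}
Over $R$, the space $\omega_\psi^-$ consists of the even functions which vanish at $0$. So $\omega_\psi^+$ is an extension of $\one$ by $\omega_\psi^-$. It does not split, since the Siegel unipotent radical fixes no nonzero Schwartz function. Hence $\one$ lies in $\G^-_{\psi,R}$.

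Let $\Sigma$ be compactly induced from the trivial representation of an Iwahori subgroup of $\Sp(W)$. Since $q=1$ in $R$, the algebra $\End(\Sigma)$ is the group algebra of the affine Weyl group. Its center is a domain and $\one$ is a quotient of $\Sigma$, so $\Sigma$ lies in $\G^-_{\psi,R}$. Thus this block has a finitely generated object whose endomorphism algebra has Gelfand--Kirillov dimension $n$.

The endomorphism algebra of a finitely generated representation of $\SO(V^-)$ is a subquotient of a matrix algebra over the algebra of $K$-biinvariant functions, for some open pro-$p$ subgroup $K$. The split rank of $\SO(V^-)$ is $n-1$. By the Cartan decomposition, the number of $K$-double cosets at distance at most $t$ from the identity is $O(t^{n-1})$. So these algebras have Gelfand--Kirillov dimension at most $n-1$.
\end{proof}

\subsection{Other blocks}

Finally, let $k$ have characteristic $0$, let $p$ be odd, and let $\ell\nmid2p$. Identify $\overline{\mathbb Q}_\ell$ with $\C$ and take $A=\overline\Z_\ell$. Let $\mathcal I^\ell$ be the kernel of the $\ell$-adic tame character of the inertia group. Parameters for $G$ are those attached to $\psi$ in \cite{GS1}. This subsection, and no other, uses the following results.
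\begin{enumerate}
\item For an odd special orthogonal group, the projector onto the Bernstein components whose parameters have a given restriction to $\mathcal I^\ell$ is defined over $\overline\Z_\ell$. Indeed, the excursion algebra acts on $\overline\Z_\ell$-representations \cite[Ch.~IX]{FS}, the restriction to $\mathcal I^\ell$ is locally constant on the moduli space of parameters \cite{DHKM}, and the parameters of \cite{FS} are the semisimplifications of the classical ones \cite{DvHKZ}.
\item If two cuspidal representations are theta lifts of each other, for a quadratic space of odd dimension and trivial discriminant, then the restrictions of their parameters to inertia differ by a trivial representation \cite[\S4]{AG}.
\item Twisting by $\chi_a\circ\sn$, or replacing $\psi$ by $\psi_a$, twists the parameter by $\chi_a$ \cite{GS1}.
\end{enumerate}

\begin{Cor}
The components whose parameters have no nonzero $\mathcal I^\ell$-fixed vector define direct factors $\G$, $\SS^+$ and $\SS^-$ of the categories of $\overline\Z_\ell$-representations of $\Spt(W)$, $\SO(V^+)$ and $\SO(V^-)$. The Weil representation $\Omega$ gives an equivalence $\SS^+\times\SS^-\cong\G$.
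\end{Cor}

\begin{proof}
Let $f$, $e^+$ and $e^-$ be the three projectors. By (1), $e^\pm$ is defined over $A$. For $V'$ as in Lemma \ref{L:Mp}, let $e'$ select the parameters whose $\mathcal I^\ell$-fixed space has codimension $2n$. By (2), the idempotent which the lemma attaches to $e'$ is $f$, so $f$ is defined over $A$. All three projectors are primitive by (2), (3) and Lemma \ref{L:crit}. By (2) and \eqref{E:comp}, $f$ and $e^\epsilon$ agree on $\Omega^\epsilon$. In Theorem \ref{T:morita} we therefore have $e_1=e^\epsilon$, and the two idempotents $f_1$ are orthogonal with sum $f$.
\end{proof}

\begin{Rmk}
Applying the corollary to both $\psi$ and $\psi_\varpi$ covers every $\ell$-block whose parameters omit at least one of the two quadratic characters of $\mathcal I^\ell$. The integral form of the theorem of \cite{HW} would also require the blocks whose parameters contain both. Our method does not reach them in general, and we leave that case open.
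\end{Rmk}

\end{document}
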